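\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\minell}{\ell^{*}}

\title{A short proof of anticoncentration for edge statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\ell<\binom k2$ and $\minell=\min\{\ell,\binom k2-\ell\}$. How likely is it that $k$ random vertices of a large graph induce exactly $\ell$ edges? Kwan, Sudakov and Tran bounded this probability by $\sqrt{k/\minell}$ times a polylogarithmic factor, and Kwan and Sauermann replaced that factor by a constant. Both results rest on quadratic Littlewood--Offord inequalities.

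We give a short, self-contained proof of the bound $100\sqrt{k/\minell}$, including the Littlewood--Offord inequality that it needs. The ingredients are the rank--nullity theorem, the entries of one projection matrix, and a greedy packing of alternating paths.
\end{abstract}

\section{Introduction}

Given a graph $G$, let $X_{G,k}$ count the edges inside a uniformly random set of $k$ of its vertices. We are interested in how large a point probability $\Pr(X_{G,k}=\ell)$ can be. Its maximum over all $n$-vertex graphs is nonincreasing in $n$, by averaging, and the limit of this maximum is denoted by $\ind(k,\ell)$. Empty and complete graphs show that the limit is $1$ at the two ends of the range $0\le\ell\le\binom k2$. It is therefore natural to look for bounds in terms of
\[
\minell=\min\left\{\ell,\binom k2-\ell\right\}.
\]

These quantities were introduced by Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}. They conjectured that $\ind(k,\ell)\to0$ when $\minell/k\to\infty$, and that $\ind(k,\ell)=O(k^{-1/2})$ when $\minell=\Omega(k^2)$. Kwan, Sudakov and Tran~\cite[Theorem~1.1]{KST} settled the first conjecture, and came within a polylogarithmic factor of the second, by proving
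\begin{equation}\label{eq:KST}
\ind(k,\ell)\le\log^{O(1)}(\minell/k)\sqrt{k/\minell}.
\end{equation}
They reduced the problem to a polynomial Littlewood--Offord inequality of Meka, Nguyen and Vu~\cite{MNV}, which depends on Kane's work~\cite{Kane} on the Gotsman--Linial conjecture.

Kwan and Sauermann~\cite{KS} later found the optimal quadratic Littlewood--Offord inequality, and so removed the logarithm from \eqref{eq:KST}. Recently Grebennikov~\cite{Gre} presented a much shorter argument, discovered by GPT-6 Pro, for the optimal inequality in every fixed degree. The inequality also follows from OpenAI's proof of the Gotsman--Linial conjecture~\cite{OAI}. To our knowledge, the simplest existing route to \eqref{eq:KST} combines \cite{Gre} with the reduction in \cite{KST}, or with the reduction for hypergraphs due to Jain, Kwan, Mubayi and Tran~\cite{JKMT}.

Here we simplify both the inequality's proof and the reduction. This gives a proof from first principles of the following form of \eqref{eq:KST}, with no logarithmic factor.

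\begin{thm}\label{thm:main}
Let $0<\ell<\binom k2$. Every graph $G$ with at least $2k$ vertices satisfies
\[
\Pr(X_{G,k}=\ell)\le100\sqrt{\frac{k}{\minell}}.
\]
In particular, $\ind(k,\ell)\le100\sqrt{k/\minell}$.
\end{thm}

In the excluded case $\minell=0$, the bound \eqref{eq:KST} is vacuous. We have not tried to optimise the constant. The order of magnitude cannot be improved in general, as noted in \cite{KST}: if $1\le s\le k/4$ and $\ell=s(k-s)$, then large complete bipartite graphs with parts in the ratio $s:(k-s)$ give $\ind(k,\ell)=\Omega(\sqrt{k/\ell})$.

We prove the Littlewood--Offord inequality in Section~\ref{sec:tools} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:graphs}.

\subsection{Discussion and main ideas of the proof}

The overall plan comes from \cite{KST}. If we know that the random set contains exactly one vertex from each of several disjoint pairs, then the choices within these pairs are independent random signs. (This device goes back to \cite{LLTTY,AHKT}.) The number of edges is a quadratic polynomial in the signs. Moreover, as observed in \cite{KST}, two pairs that form an alternating path of length three contribute a nonzero quadratic term. There are then two things to do.

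The first is to obtain many disjoint quadratic terms. In \cite{KST} all the vertices are paired at random. The terms are found by an exposure process, which has two cases according to the degrees of $G$, and which follows a concentration inequality on the slice. The argument in \cite{JKMT} also uses a random pairing, together with a discrepancy lemma of Bollob\'as and Scott. We instead fix the pairs \emph{before} any random choice is made. A graph with no alternating path is complete or empty apart from three vertices, so a greedy choice gives about $\minell/(4k)$ disjoint paths. We then use those paths that the random set happens to split in the right way.

The second is to show that a polynomial with many disjoint quadratic terms rarely vanishes. As in \cite{MNV,Gre}, this follows from an upper bound on the number of boundary edges of a subset of the cube, in our case the zero set. The bound we need, Lemma~\ref{lem:boundary}, was conjectured by Kothari, Kovacs-Deak, Wang and Yang~\cite{KKWY} and is proved, with a better constant, in \cite[Theorem~1.7]{Gre}. We take from \cite{Gre} the idea of comparing the dimensions of the spaces of polynomials of degrees at most $t$ and at most $t-d$. There the comparison is made for rational functions: it controls the singular values of a matrix of Fourier coefficients for every $t$, the estimates are summed over $t$, and the resulting weights are evaluated using a random walk.

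Our observation is that a single value of $t$ is enough, and that one can work with the zero set itself. The projection onto the polynomials of at most the middle degree has the same large entry on every edge of the cube. On the other hand, by rank--nullity, it is block diagonal with respect to the zero set up to a projection of small rank. Summing the squares of the entries of this error term finishes the proof. (Edges are also counted through squared matrix entries in \cite{OAI}, for a different operator.)

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $x^S=\prod_{i\in S}x_i$ for $S\subseteq[n]$. Two points of the cube $\{-1,1\}^n$ form an \emph{edge in direction $i$} if they differ in coordinate $i$ only. For a subset $Z$ of the cube, $\partial Z$ is the set of edges with exactly one endpoint in $Z$. For distinct vertices $u,v$ of a graph, $a_{uv}$ is $1$ if they are adjacent and $0$ otherwise. All polynomials have real coefficients.

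\section{Tools on the Boolean cube}\label{sec:tools}

Throughout this section $r\ge1$ and $Q=\{-1,1\}^{2r}$. We give $\RR^Q$ the inner product $\langle g,h\rangle=\sum_{x\in Q}g(x)h(x)$, so that the functions $2^{-r}x^S$, for $S\subseteq[2r]$, form an orthonormal basis.

For a subspace $W\subseteq\RR^Q$, let $P_W$ be the $Q\times Q$ matrix of the orthogonal projection onto $W$. For any orthonormal basis $(w_j)$ of $W$ we have
\begin{equation}\label{eq:proj}
P_W(x,y)=\sum_j w_j(x)w_j(y),
\qquad
\sum_{x,y\in Q}P_W(x,y)^2=\tr(P_W^2)=\dim W.
\end{equation}
We also put $\beta=4^{-r}\binom{2r}{r}$ and recall that $\beta\ge1/(2\sqrt r)$. (Equality holds for $r=1$, and increasing $r$ by one multiplies $\beta$ by $\frac{2r+1}{2r+2}\ge\sqrt{r/(r+1)}$.)

\subsection{The boundary of a zero set}

\begin{lem}\label{lem:boundary}
Let $Z\subseteq Q$ be the zero set of a polynomial $f$ of degree at most $d$. Then
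\[
|\partial Z|\le4d\sqrt r\cdot4^r.
\]
\end{lem}

\begin{proof}
Let $V_t\subseteq\RR^Q$ be the span of the monomials $x^S$ with $|S|\le t$ (so $V_t=\{0\}$ if $t<0$). Consider the linear map $V_{r-d}\to V_r$ given by $g\mapsto fg$. The functions in its kernel $U_0$ vanish outside $Z$, and the functions in its image $U_1$ vanish on $Z$. Thus $U_0$ and $U_1$ are orthogonal subspaces of $V_r$, and there is an orthogonal decomposition
\[
V_r=U_0\oplus U_1\oplus W.
\]
By rank--nullity $\dim U_0+\dim U_1=\dim V_{r-d}$, so
\[
\dim W=\dim V_r-\dim V_{r-d}\le d\binom{2r}{r}=d\beta4^r.
\]

Now let $xy\in\partial Z$ be an edge in direction $i$. Every function in $U_0$ or $U_1$ vanishes at one of $x$ and $y$, so $P_{U_0}(x,y)=P_{U_1}(x,y)=0$ by \eqref{eq:proj}. Hence
\[
P_W(x,y)=P_{V_r}(x,y)=4^{-r}\sum_{|S|\le r}x^Sy^S=4^{-r}\binom{2r-1}{r}=\frac\beta2.
\]
For the third equality, note that $x^Sy^S$ is $-1$ if $i\in S$ and $1$ otherwise. The terms for $S$ and $S\cup\{i\}$ therefore cancel whenever $i\notin S$ and $|S|<r$, and only the $r$-sets avoiding $i$ remain.

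Each edge of $\partial Z$ accounts for two entries of $P_W$, so \eqref{eq:proj} gives
\[
2|\partial Z|\left(\frac\beta2\right)^2\le\dim W\le d\beta4^r.
\]
It follows that $|\partial Z|\le2d\,4^r/\beta\le4d\sqrt r\cdot4^r$.
\end{proof}

\subsection{Quadratic anticoncentration}

\begin{lem}\label{lem:LO}
Let $f(x_1,\dots,x_{2r})$ be a quadratic polynomial in which $x_{2i-1}x_{2i}$ has a nonzero coefficient for every $i\in[r]$. If $\gamma\in Q$ is uniformly random, then
\[
\Pr(f(\gamma)=0)\le\frac{16}{\sqrt r}.
\]
\end{lem}

\begin{proof}
Let $Z\subseteq Q$ be the zero set of $f$, and fix $i\in[r]$. The edges in directions $2i-1$ and $2i$ partition $Q$ into $4$-cycles. On each of these cycles $f$ is a nonzero multiple of $x_{2i-1}x_{2i}$ plus an affine function of $x_{2i-1}$ and $x_{2i}$, so it does not vanish identically. Thus each cycle that meets $Z$ contains at least two edges of $\partial Z$. At least $|Z|/4$ cycles meet $Z$, so $\partial Z$ has at least $|Z|/2$ edges in these two directions.

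Summing over $i$ and applying Lemma~\ref{lem:boundary} with $d=2$, we obtain $r|Z|/2\le|\partial Z|\le8\sqrt r\cdot4^r$. That is, $|Z|/4^r\le16/\sqrt r$.
\end{proof}

\section{Anticoncentration for edge counts}\label{sec:graphs}

We now prove Theorem~\ref{thm:main}. A uniformly random $k$-set can be obtained as a uniformly random $k$-subset of a uniformly random $2k$-set, so we may assume that $G$ has exactly $2k$ vertices. We may also assume that some $k$-set induces exactly $\ell$ edges, since otherwise the probability is zero. Let $A$ be a uniformly random $k$-set of vertices, let $X=e(G[A])$, and put
\[
m=\left\lfloor\frac{\minell}{4k}\right\rfloor.
\]

An \emph{alternating path} is a sequence $uvu'v'$ of four distinct vertices such that $a_{uv}=a_{u'v'}\ne a_{vu'}$. For such a path,
\begin{equation}\label{eq:alt}
a_{uv}+a_{u'v'}-a_{u'v}-a_{uv'}\ne0,
\end{equation}
because the left-hand side is either $2-a_{uv'}$ or $-1-a_{uv'}$.

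\begin{claim}\label{claim:paths}
There are $m$ vertex-disjoint alternating paths in $G$.
\end{claim}

Fix such paths $u_iv_iu_i'v_i'$, for $i\in[m]$. Say that $A$ \emph{splits} the $i$th path if it contains exactly one of $u_i,u_i'$ and exactly one of $v_i,v_i'$. Let $R$ be the number of paths that $A$ splits.

\begin{claim}\label{claim:split}
We have $\E\left[\frac1{R+1}\right]\le\frac8{m+1}$.
\end{claim}

The two claims are proved in Sections~\ref{subsec:paths} and~\ref{subsec:split}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the set $I\subseteq[m]$ of indices of split paths, and on which of the vertices outside these paths belong to $A$. Write $r=|I|$. To determine $A$, it remains to choose one vertex from each of the $2r$ pairs $\{u_i,u_i'\}$ and $\{v_i,v_i'\}$ with $i\in I$. All $4^r$ choices give $k$-sets consistent with the conditioning, so they are equally likely. Therefore, for $i\in I$, the indicators that $u_i,u_i',v_i,v_i'$ belong to $A$ can be written as
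\[
\frac{1+\gamma_i}2,\qquad\frac{1-\gamma_i}2,\qquad\frac{1+\delta_i}2,\qquad\frac{1-\delta_i}2,
\]
where the $\gamma_i$ and $\delta_i$ are independent uniformly random signs.

Now $X$ is the sum, over the edges of $G$, of the product of the indicators of the two endpoints. So $X-\ell$ is a polynomial of degree at most $2$ in these $2r$ signs. The coefficient of $\gamma_i\delta_i$ is
\[
\tfrac14\left(a_{u_iv_i}+a_{u_i'v_i'}-a_{u_i'v_i}-a_{u_iv_i'}\right),
\]
which is nonzero by \eqref{eq:alt}. Hence the conditional probability that $X=\ell$ is at most $17/\sqrt{r+1}$: this is trivial for $r<8$, and follows from Lemma~\ref{lem:LO} for $r\ge8$. Averaging, and using the Cauchy--Schwarz inequality, Claim~\ref{claim:split} and $m+1>\minell/(4k)$, we get
\[
\Pr(X=\ell)\le\E\left[\frac{17}{\sqrt{R+1}}\right]\le17\sqrt{\frac8{m+1}}\le17\sqrt{\frac{32k}{\minell}}\le100\sqrt{\frac k{\minell}}.\qedhere
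\]
\end{proof}

\subsection{Finding the alternating paths}\label{subsec:paths}

\begin{proof}[Proof of Claim~\ref{claim:paths}]
A graph that is neither complete nor empty has a vertex with both a neighbour and a non-neighbour. It therefore contains a \emph{mixed triple}: distinct vertices $x,y,z$ such that $xy$ is an edge and $yz$ is not. Any two disjoint mixed triples $xyz$ and $x'y'z'$ contain an alternating path, namely $xyzx'$ if $zx'$ is an edge, and $zx'y'z'$ if it is not. Consequently, a graph with no alternating path becomes complete or empty after deleting at most three vertices.

Take a maximal family of vertex-disjoint alternating paths in $G$, and suppose that it has fewer than $m$ members. Deleting these paths and at most three further vertices, we find a set $D$ with $|D|<4m$ such that $G-D$ is complete or empty. Consider a $k$-set that induces $\ell$ edges. It has at least $\minell$ edges and at least $\minell$ non-edges, and either all its edges or all its non-edges meet $D$. Thus $\minell\le|D|k<4mk\le\minell$, a contradiction.
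\end{proof}

\subsection{Many of the paths are split}\label{subsec:split}

\begin{proof}[Proof of Claim~\ref{claim:split}]
Since $\minell\le k^2/4$, the paths have $4m\le k/4$ vertices in total. Going through the paths in order, reveal one vertex at a time whether it lies in $A$. After $j\le k/4$ steps, the next vertex lies in $A$ with conditional probability at least $(k-j)/(2k-j)\ge3/7$, and the same bound holds for lying outside $A$.

Four of the outcomes on a path make it split. So, whatever happened on the earlier paths, each path is split with probability at least $4(3/7)^4>1/8$. It follows that $R$ stochastically dominates $\Bin(m,p)$ with $p=1/8$. Therefore
\begin{align*}
\E\left[\frac1{R+1}\right]&\le\sum_{j=0}^m\frac1{j+1}\binom mjp^j(1-p)^{m-j}\\
&=\frac1{(m+1)p}\sum_{j=0}^m\binom{m+1}{j+1}p^{j+1}(1-p)^{m-j}\le\frac8{m+1}.\qedhere
\end{align*}
\end{proof}

\section{Further directions}

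\subsection{Polynomials of higher degree}

The argument of Section~\ref{sec:tools} is not special to quadratics. Suppose that a multilinear polynomial of degree $d$ has $r$ monomials of degree $d$ on disjoint sets of variables. Condition on the other variables, and add a dummy variable if $dr$ is odd. In the proof of Lemma~\ref{lem:LO} the $4$-cycles become $d$-dimensional subcubes. These are $d$-edge-connected, so $|\partial Z|\ge rd|Z|/2^d$. Lemma~\ref{lem:boundary} then bounds the probability of vanishing by $O(2^d\sqrt{d/r})$, which recovers \cite[Theorem~1.1]{Gre} for real polynomials. Our argument uses exact vanishing, and does not give the small-ball estimates that are also proved in \cite{Gre}.

\subsection{Hypergraphs}

For $s$-uniform hypergraphs, with $\minell=\min\{\ell,\binom ks-\ell\}$, the bound $O_s(\sqrt{k^{s-1}/\minell})$ was conjectured in \cite{KST} and follows by combining \cite{JKMT} and \cite{Gre}. Section~\ref{sec:graphs} does not extend directly. As shown in \cite{KST}, already for $s=3$ there are hypergraphs with density bounded away from $0$ and $1$ for which the analogue of the expression in \eqref{eq:alt} always vanishes, so terms of lower degree must be used. It would be interesting to find a greedy argument that handles these terms as well.

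\end{document}
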